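\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Symb}{Symb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\genus}{genus}
\newcommand{\cusps}{\mathrm{cusps}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\Y}{\mathscr{Y}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\title[The Mazur--Tate conjecture and the Igusa curve]{On the Mazur--Tate conjecture for prime conductor and a reciprocity law on the Igusa curve}
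\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The analogue for $X_0(p)$ of the refined exceptional zero conjecture of Mazur and Tate was established by de Shalit at non-Eisenstein primes, and by Lecouturier in general. Both arguments deform a local Galois representation. We give a short proof of Lecouturier's full theorem which uses no Galois representation and needs no separate treatment of Eisenstein primes. The main step restricts one rational function on the square of an Igusa curve to the four sides of a rectangle.
\end{abstract}

\maketitle

\section{Introduction}

Fix two primes $p,\ell\geq 5$ with $p\equiv 1 \pmod \ell$, write $r$ for the $\ell$-part of $p-1$, and put $R=\Z/r\Z$. For an elliptic curve of conductor $p$, a conjecture of Mazur and Tate \cite{MT} relates the Tate period, taken modulo $r$th powers, to modular symbols. It has a version in which the generalized Jacobian of $X_0(p)$ replaces the elliptic curve. That version is a theorem of de Shalit \cite{dS_MT,dS_X1} outside the Eisenstein ideal, and of Lecouturier \cite{Lec} in general. The purpose of this note is to give a shorter and more elementary proof of Lecouturier's theorem.

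\subsection{Some notation}
Write $\Gamma_0=\Gamma_0(p)$, and let $Y_0\subset X_0$ be the corresponding open and compact modular curves. The operators $T_n$ $(n\geq1)$ on the whole space $M_2(\Gamma_0)$ generate a ring $\T$, and $U_p=T_p$. An element of $\Symb_{\Gamma_0}(R)$ is a $\Gamma_0$-invariant homomorphism from the degree zero divisors on $\mathbf{P}^1(\Q)$ to $R$. As $6\in R^\times$, this is the same as a homomorphism $\psi:H_1(X_0,\cusps;\Z)\to R$. The ring $\T$ acts by $(T\psi)(x)=\psi(Tx)$.

Choose a surjective homomorphism $\log:\F_p^\times\to R$. Define $v_R,\lambda_R:\Q_p^\times\to R$ by $v_R(p^nu)=n$ and $\lambda_R(p^nu)=\log(u \bmod p)$ for $u\in\Z_p^\times$. Since $\ell\nmid p(p+1)$, both homomorphisms extend uniquely to $\Q_{p^2}^\times$, where $\Q_{p^2}/\Q_p$ is unramified of degree $2$.

\subsection{The conjecture for elliptic curves}
Suppose that $E/\Q$ has conductor $p$ and split multiplicative reduction, with Tate period $q_E$. For a symbol $\psi$ with the Hecke eigenvalues of $E$, the conjecture predicts
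$$\lambda_R(q_E)\cdot\psi((0)-(\infty))=v_R(q_E)\cdot\sum_{a=1}^{p-1}\lambda_R(a)\cdot\psi((a/p)-(\infty)).$$
This was obtained in \cite{dS_MT} when $\ell$ does not divide the modular degree, and that result is applied to Darmon's automorphic periods in \cite{BSLC}. Using Kato's Euler system, Bullach and Honnor \cite{BH} have treated the original conjecture for curves of any conductor. They assume that the $\ell$-adic Galois image is large, which excludes the Eisenstein case.

\subsection{The conjecture for the generalized Jacobian of $X_0(p)$}
Let $S$ be the set of supersingular elliptic curves over $\overline{\F}_p$, up to isomorphism. For $E\in S$, write $j_E\in\F_{p^2}$ for its $j$-invariant and $w_E=\frac12|\Aut(E)|\in\{1,2,3\}$. The ring $\T$ acts on $N=\Z[S]$. For $p\nmid n$ one has $T_n[E]=\sum_C[E/C]$, with $C$ running over the subgroups of order $n$, and $U_p[E]=[E^{(p)}]$.

The $p$-adic periods of the generalized Jacobian of $X_0$ are given by de Shalit's pairing $Q:N\times N\to\Q_{p^2}^\times$ \cite{dS_periods}, whose definition is recalled in \S\ref{sec_periods}. The valuation of $Q(E,E')$ is $w_E$ if $E=E'$ and $0$ otherwise, so $v_R\circ Q$ is a perfect pairing on $N\otimes R$.

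\begin{defn}
The refined $\LL$-invariant is the endomorphism $\LL_R$ of $N\otimes R$ such that $(v_R\circ Q)(\LL_Rx,y)=(\lambda_R\circ Q)(x,y)$ for all $x,y$.
\end{defn}

By a theorem of Emerton \cite[Theorems 0.5 and 1.14]{Em}, $N\otimes R$ is free of rank one over $\T\otimes R$. We use this only to regard $\T\otimes R$ as a subring of $\End(N\otimes R)$, which is needed for the following statement to make sense.

\begin{thm}[Main theorem; Lecouturier \cite{Lec}]\label{main}
The endomorphism $\LL_R$ lies in $\T\otimes R$, and every $\psi\in\Symb_{\Gamma_0}(R)$ with $U_p\psi=\psi$ satisfies
$$(\LL_R\cdot\psi)((0)-(\infty))=\sum_{a=1}^{p-1}\lambda_R(a)\cdot\psi((a/p)-(\infty)).$$
\end{thm}

\subsection{Strategy of the proof}
Let $X'\to X_0$ be the subcovering of degree $r$ of $X_1(p)\to X_0$, and let $\sigma$ generate its group. At this level $1-U_p^2$ is $\ell$-adically divisible by $\sigma-1$, and the quotient gives an element $D_R\in\T\otimes R$ (\S\ref{sec_D}). A short computation proves the theorem with $D_R$ in place of $\LL_R$ (\S\ref{sec_end}). This part of the plan is not new. It is the method of Greenberg and Stevens \cite{GS} in the tame form given to it by de Shalit, and the use of complex conjugation in \S\ref{sec_end} comes from \cite{Lec}. We give direct proofs of both steps.

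The real difficulty is the equality $D_R=\LL_R$. In \cite{Lec} it results from a computation in Galois cohomology, applied to a filtered module which is free over a group ring. Constructing and using that module requires N\'eron models of the generalized Jacobian of $X_1(p)$, the results of \cite{dS_X1}, the cuspidal $1$-motives and comparison theorems of \cite{Lec_MMS}, and multiplicity one for modular symbols.

We use none of these, and instead compute the matrix of $D_R$ on $S$ (\S\ref{sec_Igusa}). Modulo $p$, the relation defining $D_R$ gives a rational function $F$ on the square of an Igusa curve. Consider the rectangle with corners $(E,E')$, $(E,\infty)$, $(\infty,\infty)$, $(\infty,E')$. Suitably normalized, $F$ is constant on three sides and is a power of $j-j_E$ on the fourth. Comparing the sides at the corners yields the $(E,E')$ entry of $D_R$. Because the rectangle passes through the cusp, we obtain $D_R$ on all of $N\otimes R$ and not only in degree zero, so the Eisenstein part needs no further argument. This computation is the new step. It is modelled on Lang's reciprocity law for divisorial correspondences \cite[Ch.~VI, \S4]{Lang}.

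The matrix we find is the one that Oesterl\'e conjectured, and de Shalit proved \cite{dS_periods}, to be that of $\LL_R$. We do not assume this result: \S\ref{sec_periods} derives it from the definition of $Q$.

\section{Proof of the main theorem}

\subsection{Notation and conventions}\label{sec_not}
Choose $g\in\F_p^\times$ with $\log(g)=1$ and put $\zeta=g^{(p-1)/r}$. Then $\zeta$ has order $r$, and
\begin{equation}\label{eq_zeta}
b^{(p-1)/r}=\zeta^{\log(b)}\qquad(b\in\F_p^\times).
\end{equation}

Let $\Gamma'\subset\Gamma_0$ consist of the matrices whose lower right entry reduces into $\Ker(\log)$. Let $Y'\subset X'$ be its modular curves and $\pi:X'\to X_0$ the projection. A matrix of $\Gamma_0$ with \emph{lower right} entry congruent to $a$ induces an automorphism $\langle a\rangle$ of $X'$. Put $\sigma=\langle g\rangle$, so that $\langle a\rangle=\sigma^{\log(a)}$. The covering $\pi$ is Galois, with group $G$ of order $r$ generated by $\sigma$. It is unramified, because $\Gamma'$ contains all elliptic and parabolic elements of $\Gamma_0$.

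On $X'$ we have the correspondences
$$T_n(z)=\sum_{ad=n,\ p\nmid a}\ \sum_{b \bmod d}\langle a\rangle\Big(\frac{az+b}{d}\Big),\qquad U_p=T_p,\qquad U_p^2=T_{p^2}.$$
They act on divisors and homology by push-forward. They act on modular forms by pull-back, which gives the usual Hecke operators. By a \emph{Hecke correspondence} we mean an integral linear combination of the $\sigma^iT_n$. If a Hecke correspondence kills $M_2(\Gamma')$, then it kills the Jacobian of $X'$, and it also kills $H'=H_1(X',\cusps;\Z)$. Indeed $H'$ is torsion-free, and Poincar\'e duality twisted by the Atkin--Lehner involution identifies the Hecke module $H'\otimes\C$ with $H^1(Y',\C)=M_2(\Gamma')\oplus\overline{S_2(\Gamma')}$.

We use the standard theory of integral models \cite{DR,KM,DI}. Over $\Z_{(\ell)}$ or $\Z_p$, let $\Y'$ be the quotient by $\Ker(\log)$ of the moduli scheme of pairs $(E,\iota:\mu_p\hookrightarrow E)$. It is a smooth model of $Y'$ with geometrically irreducible fibers. The Tate curve with its canonical $\iota$ gives the cusp $\infty$. We have $\langle a\rangle(E,\iota)=(E,a\iota)$ and $T_n(E,\iota)=\sum_C(E/C,\iota)$, where $C$ runs over the subgroups of order $n$ meeting $\iota(\mu_p)$ trivially. Over $\Z_{(\ell)}$ the compactification $X'$ is smooth, and $\pi$ is \'etale \cite[Ch.~II, \S2]{Maz}.

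Finally, the Hasse invariant $A_p$ is a modular form modulo $p$ of weight $p-1$ and $q$-expansion $1$. It vanishes exactly at the supersingular curves, to order one \cite[\S12.4]{KM}. Hence, in characteristic $p$,
\begin{equation}\label{eq_Hasse}
A_p^{12}/\Delta^{p-1}=\prod_{E\in S}(j-j_E)^{12/w_E},\qquad\text{and in particular}\quad\sum_{E\in S}12/w_E=p-1 \text{ in } \Z.
\end{equation}

\subsection{Construction of the tame derivative}\label{sec_D}

\begin{prop}\label{prop_D}
There are an integer $m\equiv1\pmod r$ and a Hecke correspondence $D$ such that
$$Z=m\,(U_p^2-1)+(\sigma-1)D$$
kills $M_2(\Gamma')$.
\end{prop}

\begin{proof}
We use the classical duality between forms and Hecke operators. Let $M$ be the module of sections of $\Omega^1(\cusps)$ on $X'$ over $\Z_{(\ell)}$. It consists of the forms in $M_2(\Gamma')$ with $q$-expansion in $\Z_{(\ell)}[[q]]$, and it is stable under the $\sigma^iT_n$ \cite[\S\S12.3--12.4]{DI}. Let $\T'\subset\End(M)$ be the commutative $\Z_{(\ell)}$-algebra spanned by these operators.

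A form $f\in M/\ell M$ with constant $q$-expansion is zero. Otherwise we may take the constant to be $1$, and then $f^{(\ell-1)/2}$ is the Hasse invariant $A_\ell$ on $X_1(p)_{\F_\ell}$. This is impossible, since $A_\ell$ has simple zeros and $\ell\geq5$. As $a_1(T_nf)=a_n(f)$, the pairing $(T,f)\mapsto a_1(Tf)$ therefore gives injections
$$M/\ell M\hookrightarrow\Hom(\T',\F_\ell),\qquad \T'\hookrightarrow\Hom(M,\Z_{(\ell)}).$$
Comparing ranks shows that the first is bijective. So $\T'/(\ell,\sigma-1)$ is dual to $(M/\ell M)^G$. Since $\pi$ is \'etale, this last space embeds in $H^0(X_{0,\F_\ell},\Omega^1(\cusps))$, of dimension $\genus(X_0)+1$.

By Nakayama's lemma, the $\Z_{(\ell)}$-module $\T'/(\sigma-1)$ is generated by $\genus(X_0)+1$ elements. It surjects onto $\T\otimes\Z_{(\ell)}$, which is free of that rank, so the surjection is an isomorphism. Now $U_p^2=1$ in $\T$, whence $1-U_p^2\in(\sigma-1)\T'$. Multiply by a common denominator $m$, which can be chosen congruent to $1$ modulo $r$.
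\end{proof}

We fix $m$, $D$ and $Z$ from now on. Let $D_R\in\T\otimes R$ be obtained from $D$ by setting $\sigma=1$.

\subsection{Computation on the Igusa curve}\label{sec_Igusa}

\begin{thm}\label{thm_key}
For every $E\in S$, we have in $N\otimes R$
\begin{equation}\label{eq_matrix}
D_R[E]=\sum_{E'\neq E}\frac1{w_{E'}}\log\big((j_{E'}-j_E)^{p+1}\big)\cdot([E']-[E]).
\end{equation}
\end{thm}

Let $\Sigma$ be the smooth projective curve over $\overline{\F}_p$ containing $\Y'_{\overline{\F}_p}$, and let $\Fr$ be its Frobenius endomorphism relative to $\F_p$. The map $j:\Sigma\to\mathbf{P}^1$ is Galois with group $G$. Its poles are the $r$ cusps $\sigma^i\infty$, and at each of them the Tate curve gives a local parameter $q$ with $j=q^{-1}+\cdots$. The next two lemmas are classical.

\begin{lem}\label{lem_tangent}
Above each supersingular value $j_E$ there is a single point of $\Sigma$, again denoted by $E$. A local parameter $t$ at this point satisfies $t\circ\sigma\equiv\zeta^{-w_E}t\pmod{t^2}$.
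\end{lem}

\begin{proof}
For a pair $(E,\iota)$ in characteristic $p$, let $\omega_\iota$ be the invariant differential on $E$ which pulls back to $dx/x$ on $\mu_p$. Then $A_p(E,\omega_\iota)=1$ and $\omega_{a\iota}=a^{-1}\omega_\iota$. So $h=\Delta(E,\omega_\iota)^{-(p-1)/r}$ is a function on $\Sigma$ with $h\circ\sigma=\zeta^{-12}h$, and \eqref{eq_Hasse} gives $h^r=\prod_{E\in S}(j-j_E)^{12/w_E}$. Since $r$ is prime to $12$, the covering is totally ramified above $j_E$, and $h$ has order $12/w_E$ there. Thus $\sigma$ multiplies $t$, to first order, by the $r$th root of unity $\eta$ with $\eta^{12/w_E}=\zeta^{-12}$.
\end{proof}

Let $T$ be a divisor on $\Sigma\times\Sigma$ with no component of the form $\{x\}\times\Sigma$ or $\Sigma\times\{y\}$. We write $T(x)$ for its restriction to $\{x\}\times\Sigma$, and ${}^tT(y)$ for its restriction to $\Sigma\times\{y\}$.

Every Hecke correspondence defines such a divisor, compatibly with the reduction of points of $\Y'(\overline{\Z}_p)$. For $\sigma^iT_n$ with $p\nmid n$, one uses the same modular description as before. Each of the $p$ isogenies $E\to E/C$ occurring in $U_p$ reduces to an \'etale isogeny, that is, to a Verschiebung. So $U_p$ reduces to the transpose of the graph of $\Fr$, which is the Eichler--Shimura congruence, and $T_{p^sn}$ reduces to $(1\times\Fr^s)^*T_n$.

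\begin{lem}\label{lem_corr}
\begin{enumerate}
\item If $(x,y)$ lies on $\sigma^iT_n$ and one of $x,y$ is supersingular (resp.\ a cusp), then so is the other.
\item For $E\in S$, the divisor $D(E)\in N$ is congruent to $D_R[E]$ modulo $r$.
\item At $(\infty,\sigma^i\infty)$ the divisor $T_n$ has the formal local equation $\prod(q_y^d-q_x^a)$, where the product is over $ad=n$ with $p\nmid a$ and $\langle a\rangle=\sigma^i$. Consequently
\begin{equation}\label{eq_cusps}
T_n(\infty)=\sum_{ad=n,\ p\nmid a}d\cdot\langle a\rangle\infty,\qquad
{}^tT_n(\infty)=\sum_{ad=n,\ p\nmid a}a\cdot\langle a\rangle^{-1}\infty.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
For $p\nmid n$, the correspondence $T_n$ lies above the usual one on the $j$-line: the equality $j_*T_n(x)=T_n(j(x))$ holds for ordinary $x$, hence for all $x$. Moreover $\sigma$ fixes $S$ pointwise, $U_p(E)=p\,[E^{(p)}]$, and $p\equiv1\pmod r$. This gives (1) and (2).

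For (3) we may assume $p\nmid n$, because $q\circ\Fr=q^p$. Consider the subgroups of order $n=ad$ of $\mathbf{G}_m/q_x^{\Z}$ whose multiplicative part is $\mu_a$. The quotients are the curves $\mathbf{G}_m/q_y^{\Z}$ with $q_y^d=q_x^a$. The quotient map is the $a$th power, so it multiplies $\iota$ by $a$. This gives the local equation. To get \eqref{eq_cusps}, set $q_x=0$ or $q_y=0$ and use the invariance of $T_n$ under $\sigma\times\sigma$.
\end{proof}

We now turn to the divisor $Z$. Put $e=m(p^2-1)/r$.

\begin{lem}\label{lem_fibers}
For every $E\in S$ we have
$$Z(E)=er\,[E],\qquad {}^tZ(E)=0,\qquad Z(\infty)=e\sum_{i\bmod r}[\sigma^i\infty],\qquad {}^tZ(\infty)=0.$$
\end{lem}

\begin{proof}
Since $\sigma$ fixes $S$ pointwise, $(\sigma-1)D$ contributes nothing to $Z(E)$ or ${}^tZ(E)$. As $\Fr^2$ fixes $E$, we have $U_p^2(E)=p^2[E]$ and ${}^tU_p^2(E)=[E]$. The first two formulas follow.

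Write $Z(\infty)=\alpha\cdot\infty$ and ${}^tZ(\infty)=\beta\cdot\infty$ with $\alpha,\beta\in\Z[G]$. Let $\chi$ be a character of $G$, viewed as an even Dirichlet character modulo $p$. The space $M_2(\Gamma')$ contains Eisenstein eigenforms of character $\chi$ with $T_n$-eigenvalues
$$\sum_{ad=n,\ p\nmid a}\chi(a)\,d\quad(\text{for }\chi\neq1),\qquad\qquad\sum_{ad=n,\ p\nmid a}\chi(a)\,a\quad(\text{for every }\chi).$$
By \eqref{eq_cusps}, $Z$ acts on these forms by $\chi(\alpha)$ and $\chi^{-1}(\beta)$ respectively. But $Z$ kills them. So $\beta=0$, and $\alpha$ is a multiple of $\sum_i\sigma^i$. Finally, $\alpha$ has degree $m(p^2-1)=er$.
\end{proof}

\begin{lem}\label{lem_F}
There is a rational function $F$ on $\Sigma\times\Sigma$ with $\dv(F)=Z-\Sigma\times Z(\infty)$.
\end{lem}

\begin{proof}
Let $x,x'\in\Y'(\overline{\F}_p)$, and lift them to $\tilde x,\tilde x'\in\Y'(\overline{\Z}_p)$. Since $Z$ kills the Jacobian of $X'$, the divisor $Z(\tilde x)-Z(\tilde x')$ is that of a function. Scale this function so that it is a unit at the generic point of the special fiber of $\Y'$. Its reduction then has divisor $Z(x)-Z(x')$ on $\Y'_{\overline{\F}_p}$.

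Hence $Z$ maps $\Pic^0(\Sigma)$ into the group of classes supported on $S$ and the cusps. This group is finitely generated, whereas $\Pic^0(\Sigma)$ is divisible, so $Z$ kills $\Pic^0(\Sigma)$. Thus $Z-\Sigma\times Z(\infty)$ is principal on every $\{x\}\times\Sigma$. By the seesaw principle it is linearly equivalent to $B\times\Sigma$ for some divisor $B$. Restricting to $\Sigma\times\{E\}$ with $E\in S$ shows that $B$ is linearly equivalent to ${}^tZ(E)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_key}]
Fix $E\neq E'$ in $S$, and let $\nu$ be the multiplicity of $E'$ in $D(E)$. Put $F^*(x,y)=F(x,y)\,j(y)^{-e}$. By Lemma \ref{lem_fibers}, $F^*$ has divisor $Z$ near $\Sigma\times\{\infty\}$. The same lemma gives the divisors of the four restrictions below, so there are nonzero constants $c_1,\dots,c_4$ with
$$F(E,y)=c_1\,(j(y)-j_E)^e,\qquad F^*(x,\infty)=c_2,\qquad F(\infty,y)=c_3,\qquad F(x,E')=c_4.$$
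We compare these at the four corners.

\emph{The corners $(E,\infty)$ and $(\infty,E')$.} They do not lie on $Z$, by Lemma \ref{lem_corr} (1). So $F^*$ is a unit at the first and $F$ is a unit at the second. Evaluating gives $c_1=c_2$ and $c_3=c_4$.

\emph{The corner $(\infty,\infty)$.} By Lemma \ref{lem_corr} (3), $F^*$ is a unit times a product of factors $(q_y^d-q_x^a)^{\pm1}$. Hence the leading coefficients of $F^*(x,\infty)=c_2$ and of $F^*(\infty,y)=c_3q_y^e+\cdots$ agree up to sign. Thus $c_2=\pm c_3$, and so $c_1=\pm c_4$.

\emph{The corner $(E,E')$.} Neither the diagonal nor $U_p^2$ passes through this point. If the rational function $\phi$ is a local equation of $D$ there, then
$$F(x,y)=\varepsilon(x,y)\,\frac{\phi(x,\sigma^{-1}y)}{\phi(x,y)}$$
with $\varepsilon$ a unit at $(E,E')$. On the side $y=E'$ the fraction equals $1$, so $\varepsilon(E,E')=c_4$. On the side $x=E$, the function $\phi(E,y)$ has order $\nu$ at $E'$. By Lemma \ref{lem_tangent}, the restriction of the fraction to this side takes the value $\zeta^{w_{E'}\nu}$ at $E'$. Therefore
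$$c_1\,(j_{E'}-j_E)^e=c_4\,\zeta^{w_{E'}\nu}.$$

Put $b=(j_{E'}-j_E)^{p+1}\in\F_p^\times$. By \eqref{eq_zeta} and $m\equiv1\pmod r$, we have $(j_{E'}-j_E)^e=b^{m(p-1)/r}=\zeta^{\log(b)}$. So $\zeta^{\log(b)}=\pm\zeta^{w_{E'}\nu}$. The sign is $+$ because $r$ is odd, and we obtain
$$w_{E'}\,\nu\equiv\log\big((j_{E'}-j_E)^{p+1}\big)\pmod r.$$
In view of Lemma \ref{lem_corr} (2), this proves \eqref{eq_matrix} off the diagonal.

It remains to see that $r$ divides $\deg D(E)=\deg D(\infty)$. From ${}^tZ(\infty)=0$ and ${}^tU_p^2(\infty)=\infty$, we see that ${}^tD(\infty)$ is $G$-invariant. Its degree is thus divisible by $r$. By \eqref{eq_cusps} and $p\equiv1\pmod r$, the divisors $D(\infty)$ and ${}^tD(\infty)$ have the same degree modulo $r$.
\end{proof}

\subsection{The matrix of $\LL_R$}\label{sec_periods}
We first recall the definition of $Q$ from \cite[\S1]{dS_periods}; see also \cite{BL} for the same construction with a $\Gamma(2)$-structure. Let $w_p$ be the Atkin--Lehner involution. The special fiber of $X_0$ at $p$ is the union of two projective lines \cite{DR}. The line $L_\infty$ contains the cusp $\infty$ and has coordinate $j$. The line $L_0$ contains the cusp $0$ and has coordinate $j'=j\circ w_p$. They cross at one node $(j,j')=(j_E,j_E^p)$ for each $E\in S$.

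Let $X_0(\C_p)=\Pi\backslash\Omega$ be the Mumford uniformization, with $\Omega\subset\mathbf{P}^1(\C_p)$ \cite{GvdP}. The reduction of $\Omega$ is the universal covering of $L_\infty\cup L_0$. This is a tree of lines, each carrying one lift of a cusp, and the points reducing to a given node form an open annulus. Fix a lift $z_\infty$ of $\infty$. For $E\in S$, let $z_E$ be the lift of $0$ whose line meets that of $z_\infty$ at a node above $E$. Choose the coordinate $z$ with its pole at a non-cuspidal point of $\Omega$. Then
$$\theta_E(z)=\prod_{\gamma\in\Pi}\frac{z-\gamma z_E}{z-\gamma z_\infty},\qquad\qquad Q(E,E')=\frac{(j'\theta_E)(z_{E'})}{(\theta_E/j)(z_\infty)}.$$
We write $\sim$ for equality modulo principal units, and lift nonzero residues to units when needed. The following is de Shalit's theorem \cite[\S1.6]{dS_periods} in the form we need.

\begin{prop}\label{prop_periods}
We have $Q(E,E')\sim(j_{E'}-j_E)^{p+1}$ for $E\neq E'$, and $\prod_{E\in S}Q(E,E')^{12/w_E}\sim p^{12}$ for every $E'$. Consequently $\LL_R[E]$ equals the right-hand side of \eqref{eq_matrix}.
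\end{prop}

\begin{proof}
Let $f$ be a meromorphic function on $\Omega$ whose zeros and poles lie above the cusps. On each annulus, take a coordinate $t$ whose absolute value decreases from the $L_\infty$ side to the $L_0$ side. There $f\sim c\,t^s$ for a constant $c$ and an integer $s$, called the slope. On each line, a scalar multiple of $f$ has a nonzero reduction. The order of this reduction at the cusp is that of $f$. Its order at a node is $s$ if the line is above $L_\infty$, and $-s$ if the line is above $L_0$. It has no other zero or pole.

Each factor of $\theta_E$ has slope $1$ on the annulus separating its zero from its pole, and slope $0$ on the others. So $\theta_E$ has slope $1$ on the annuli above $E$, and slope $0$ elsewhere. Hence there are constants $c,c'$ such that $\theta_E/c$ reduces to $j-j_E$ on the line of $z_\infty$, and $\theta_E/c'$ reduces to $(j'-j_E^p)^{-1}$ on the line of $z_{E'}$. By definition $Q(E,E')\sim c'/c$. If $E\neq E'$, the slope on the annulus between these two lines is $0$. This gives
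$$c\,(j_{E'}-j_E)\sim c'\,(j_{E'}^p-j_E^p)^{-1},$$
which is the first formula.

The modular unit $u(\tau)=\Delta(\tau)/\Delta(p\tau)=q^{1-p}+\cdots$ satisfies $u\circ w_p=p^{12}/u$. Its $q$-expansion shows that it reduces on $L_\infty$ to the function \eqref{eq_Hasse}, so its slope above $E$ is $12/w_E$. Therefore $u^{-1}\prod_E\theta_E^{12/w_E}$ has no zero, no pole and no nonzero slope. As the tree is connected, this function is constant modulo principal units. It follows that
$$\prod_{E\in S}Q(E,E')^{12/w_E}\sim\frac{(j'^{\,p-1}u)(0)}{(u/j^{p-1})(\infty)}=p^{12}.$$

The two formulas confirm that $\ord_p\circ\, Q$ is diagonal with entries $w_E$. Hence $\LL_R[E]=\sum_{E'}w_{E'}^{-1}\lambda_R(Q(E,E'))\,[E']$. The first formula gives the off-diagonal terms and shows that $\lambda_R\circ Q$ is symmetric. The second then shows that $\LL_R[E]$ has degree $0$.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{main}}\label{sec_end}
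By Theorem \ref{thm_key} and Proposition \ref{prop_periods},
$$\LL_R=D_R\in\T\otimes R.$$
It remains to evaluate $D_R$ on modular symbols. Complex conjugation $z\mapsto-\bar z$ acts on $H'=H_1(X',\cusps;\Z)$ and commutes with the Hecke correspondences.

\begin{lem}\label{lem_descent}
If $\xi\in H'$ is fixed by $\sigma$ and by complex conjugation, then $\pi_*\xi$ is divisible by $r$ in $H_1(X_0,\cusps;\Z)$.
\end{lem}

\begin{proof}
By Poincar\'e duality, view $\xi$ as an element of $H^1(Y',\Z)^G$. Conjugation reverses the orientation, so it now acts on $\xi$ by $-1$. The unramified covering $Y'\to Y_0$ gives the exact sequence
$$H^1(Y_0,\Z)\xrightarrow{\ \pi^*\ }H^1(Y',\Z)^G\longrightarrow H^2(G,\Z).$$
Conjugation commutes with $G$, so it acts trivially on the last group, which has odd order $r$. Hence $\xi$ maps to $0$ there. Thus $\xi=\pi^*\xi_0$ for some $\xi_0$, and $\pi_*\xi=r\xi_0$.
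\end{proof}

For $a\in\Z/p\Z$, let $x_a\in H'$ be the class of $(a/p)-(\infty)$. Then $U_px_0=\sum_ax_a$. If $aa'\equiv-1\pmod p$, there is a matrix $\left(\begin{smallmatrix}a'&*\\p&-a\end{smallmatrix}\right)$ in $\Gamma_0$. It sends $a/p$ to $\infty$ and $\infty$ to $a'/p$, so $x_{a'}=-\langle a\rangle x_a$. Let $k_a\in\{0,\dots,r-1\}$ represent $\log(a)$. Pairing $a$ with $a'$, we find
$$2(U_p-1)x_0=\sum_{a\neq0}(1-\langle a\rangle)x_a=-(\sigma-1)y,\qquad\text{where}\quad y=\sum_{a\neq0}\ \sum_{0\leq i<k_a}\sigma^ix_a.$$
Since $Z$ kills $H'$, this gives
$$0=2Zx_0=(\sigma-1)\,\xi,\qquad\text{where}\quad\xi=2Dx_0-m(U_p+1)y.$$
Conjugation sends $x_a$ to $x_{-a}$, and $k_{-a}=k_a$, so it fixes $\xi$. By Lemma \ref{lem_descent}, $\psi(\pi_*\xi)=0$ for every $\psi\in\Symb_{\Gamma_0}(R)$. When $U_p\psi=\psi$, this reads
$$2\,(D_R\cdot\psi)((0)-(\infty))=2\sum_{a=1}^{p-1}\log(a)\cdot\psi((a/p)-(\infty)).$$
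As $2\in R^\times$ and $D_R=\LL_R$, Theorem \ref{main} is proved. \qed

\section{An example at an Eisenstein prime}
The following check of the normalizations is not part of the proof. Take $p=31$, $r=5$ and $g=3$. Then $U_p=1$ in $\T$, and $T_2$ has characteristic polynomial $X^2-X-1$ on cusp forms. The supersingular invariants are $2$, $4$ and $23$, with $w_E=1,1,2$. All the logarithms in \eqref{eq_matrix} equal $3$, so $\LL_R[E]=3\sum_{E'}w_{E'}^{-1}[E']$ for every $E$. In other words $\LL_R=-(T_2-3)^2$. This operator is nonzero but vanishes in degree zero, so it is invisible in the cuspidal Hecke algebra.

The quotient of $H_1(X_0,\cusps;R)$ on which conjugation acts trivially has basis $x_0,x_2,x_4$. There $x_{-a}=x_a=-x_{1/a}$ for $a\neq0$, and Manin's relations give
$$x_1=x_5=0,\qquad x_3=2x_4,\qquad x_7=x_4,\qquad x_{11}=2x_{12}=x_2-2x_4.$$
Moreover $(T_2-3)x_0=-x_2$ and $T_2x_2=2x_4-x_2$. One finds that $\LL_Rx_0$ and $\sum_{a\neq0}\log(a)\,x_a$ are both equal to $x_2+2x_4$.

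\end{document}
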